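# Cover Times of Random Walks on Dynamic Graphs: Chaining Bounds and the Optimal Gap

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a random walk on $n$ vertices whose transition matrix changes at every step while its stationary distribution stays fixed. For lazy reversible matrices, Shimizu and Shiraga bounded its cover time by $O(\log n)$ times the worst static hitting time. They asked whether the cover time is always within a constant factor of the worst static *cover* time.

We strengthen their bound and settle their question. First, we bound the cover time by Talagrand's $\gamma_2$ functional of the commute times, assuming only that each matrix is reversible *or* lazy. It follows that a walk using finitely many reversible matrices, in any order, has cover time at most a constant times the sum of their static cover times. Second, we answer the question in the negative. For sequences with $m$ distinct reversible matrices, the largest possible ratio between the dynamic and the worst static cover time is $\Theta(\min\{m,\log n\})$. The logarithmic gap occurs even for the lazy simple random walk on dynamic cycles, whose worst-case cover time is $\Theta(n^2\log n)$.

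## 1 Introduction

The cover time of a random walk is the expected number of steps needed to visit every vertex from the worst starting point. On a static connected graph with $n$ vertices, it is $O(n^3)$ in general [2] and $O(n^2)$ in the regular case [12]. It exceeds the hitting time by at most a factor $O(\log n)$ [15], and Ding, Lee, and Peres [6] determined its order for every reversible chain.

Less is known when the edges change over time. Avin, Koucký, and Lotker [3] found a sequence of connected graphs on which the lazy simple random walk needs exponential time to reach a vertex. This cannot happen if the stationary distribution stays fixed [3, 5, 18]. Under that assumption, Shimizu and Shiraga [19] extended several static bounds to dynamic graphs. They closed their paper by asking whether the dynamic cover time is at most a constant times the largest static cover time in the sequence. The present paper is about that question.

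### 1.1 Our results

Let $V$ be a set of $n\ge2$ vertices and $\pi$ a positive probability distribution on $V$. A walk according to $\mathcal P=(P_t)_{t\ge1}$ uses the transition matrix $P_t$ at its $t$-th step. We always assume $\pi P_t=\pi$. Write $t_{\rm hit}(\mathcal P)$ and $t_{\rm cov}(\mathcal P)$ for the worst-case expected hitting and cover times, and $t^{(k)}_{\rm cov}(\mathcal P)$ for the cover time of $k$ independent walkers. A single matrix is identified with a constant sequence. Put
$$t_{\rm HIT}=\sup_t t_{\rm hit}(P_t),\qquad t_{\rm COV}=\sup_t t_{\rm cov}(P_t).$$

For irreducible reversible matrices, Main result 2 of [19] gives
$$t^{(k)}_{\rm cov}(\mathcal P)=O\Big(t_{\rm sep}+\frac{t_{\rm HIT}\log n}{k}\Big),\tag{1}$$
where $t_{\rm sep}$ is the separation time (see Section 2). For lazy matrices it also gives $t_{\rm hit}(\mathcal P)=O(t_{\rm HIT})$ and $t_{\rm cov}(\mathcal P)=O(t_{\rm HIT}\log n)$. The question in [19] is whether $t_{\rm cov}(\mathcal P)=O(t_{\rm COV})$.

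**Hitting time and cover time.** Call a matrix $P$ with $\pi P=\pi$ *admissible* if it is irreducible and is reversible or lazy. Here lazy means $P(v,v)\ge1/2$ for all $v$. Let $\kappa_P(x,y)$ be the commute time between $x$ and $y$ for $(P+P^*)/2$, where $P^*$ is the time reversal of $P$. For a metric $d$ on $V$, let
$$\gamma_2(d)=\min\ \max_{v\in V}\ \sum_{j\ge0}2^{j/2}\,d(v,V_j),$$
where the minimum is over nonempty sets $V_j\subseteq V$ with $|V_0|=1$ and $|V_j|\le 2^{2^j}$. For a set $I$ of time steps, let $d_I=\sup_{t\in I}\sqrt{\kappa_{P_t}}$, and set $\gamma_2(d_I)=\infty$ if $d_I$ is not finite. Define
$$\Gamma(\mathcal P)=\inf\sum_{i}\gamma_2(d_{I_i})^2,$$
where the infimum is over all partitions of $\{1,2,\dots\}$ into finitely many classes $I_i$.

**Theorem 1.1 (Main result 1).** *Let $\mathcal P$ be a sequence of admissible matrices. Then:*

1. $t_{\rm hit}(\mathcal P)=O\big(\sup_{t,x,y}\kappa_{P_t}(x,y)\big)$.
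2. $t_{\rm cov}(\mathcal P)=O(\Gamma(\mathcal P))$, *and* $t^{(k)}_{\rm cov}(\mathcal P)=O\big(t_{\rm sep}+\Gamma(\mathcal P)/k\big)$ *for every* $k\ge1$.

For reversible matrices, the partition with one class gives $\Gamma(\mathcal P)=O(t_{\rm HIT}\log n)$. Thus Theorem 1.1 contains (1), and it removes laziness from the single-walker bounds of [19]. Unlike (1), it gives the correct order of the single-walker cover time for every static reversible chain.

Some hypothesis like admissibility is necessary. A walk that alternates between the two rotations of a cycle visits only two vertices.

The proof also shows that steps preserving $\pi$ cannot spoil the progress made by a given matrix.

**Proposition 1.2.** *There is an absolute constant $C$ with the following property. Let $P_1,\dots,P_T$ be arbitrary transition matrices preserving $\pi$. Suppose that an irreducible reversible matrix $Q$ occurs among them at least $C\,t_{\rm cov}(Q)$ times. Then, from any start, the walk covers $V$ by time $T$ with probability at least $1/2$.*

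**Dynamic versus static cover time.** Our second result determines the largest possible value of $t_{\rm cov}(\mathcal P)/t_{\rm COV}$, up to constants, in terms of $n$ and the number of matrices.

**Theorem 1.3 (Main result 2).** *Let $n\ge2$ and $m\ge1$.*

1. *If every $P_t$ is one of the irreducible reversible matrices $Q_1,\dots,Q_m$, each of which occurs in $\mathcal P$, then*
$$t_{\rm cov}(\mathcal P)=O\Big(\min\Big\{\sum_{i=1}^m t_{\rm cov}(Q_i),\ t_{\rm HIT}\log n\Big\}\Big)=O\big(\min\{m,\log n\}\,t_{\rm COV}\big).$$
2. *There is a sequence of connected $n$-vertex graphs, with at most $m$ distinct members, on which the lazy simple random walk satisfies*
$$t_{\rm cov}(\mathcal P)=\Omega\big(\min\{m,\log n\}\,t_{\rm COV}\big).$$
*The graphs are isomorphic, and each vertex has the same degree in all of them.*

The answer to the question of [19] is therefore negative in general, and positive when the number of matrices is bounded. The logarithmic gap also occurs for the standard examples.

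**Theorem 1.4 (Main result 3).** *For all sufficiently large $n$:*

1. *There is a sequence of $n$-cycles on which the lazy simple random walk has cover time $\Omega(n^2\log n)$.*
2. *For each of the lazy simple random walk and the $d_{\max}$-lazy walk, there is a sequence of connected $n$-vertex graphs with fixed degrees on which the cover time is $\Omega(n^3\log n)$.*

**Mixing time.** As a by-product we sharpen the mixing time bound of [19]. Let $t_{\rm REL}=\sup_t(1-\lambda_\star(P_t))^{-1}$, where $\lambda_\star$ is the second largest absolute value of an eigenvalue.

**Proposition 1.5.** *If all $P_t$ are irreducible, aperiodic, and reversible, then for $0<\epsilon<1$ the uniform mixing time satisfies*
$$t_{\rm mix}^{(\infty)}(\mathcal P,\epsilon)=O\Big(t_{\rm REL}\log\frac{2+t_{\rm HIT}/t_{\rm REL}}{\epsilon}\Big).$$

This implies the bound $O(t_{\rm HIT}+t_{\rm REL}\log\epsilon^{-1})$ of [19] for lazy chains. Since $t_{\rm HIT}=O(t_{\rm REL}/\pi_{\min})$, it also implies the bound $O(t_{\rm REL}\log(\pi_{\min}^{-1}\epsilon^{-1}))$ that follows from [17].

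### 1.2 Examples

The lazy simple random walk (LSRW) moves from $u$ to each neighbor with probability $1/(2\deg u)$. Its stationary distribution is fixed if the degrees are. The $d_{\max}$-lazy walk moves to each neighbor with probability $1/(2d_{\max})$, where $d_{\max}$ is the maximum degree. Its stationary distribution is always uniform. The table lists worst-case cover times on connected graphs.

| Walk | Static | Dynamic, known [5, 18, 19] | Dynamic, this paper |
|---|---|---|---|
| LSRW, regular graphs | $\Theta(n^2)$ | $O(n^2\log n)$ | $\Theta(n^2\log n)$ |
| LSRW, fixed degrees | $\Theta(n^3)$ | $O(n^3\log n)$ | $\Theta(n^3\log n)$ |
| $d_{\max}$-lazy walk | $\Theta(n^3)$ | $O(n^3\log n)$ | $\Theta(n^3\log n)$ |
| LSRW, fixed degrees and a backbone | $\Theta(n^3)$ | $O(n^3\log n)$ | $\Theta(n^3)$ |

The first three rows follow from Theorem 1.4. In the last row, a *backbone* is a connected spanning subgraph $F$ common to all the graphs. If each graph has $M$ edges, Rayleigh monotonicity gives $\kappa_{P_t}\le (M/|E(F)|)\,\kappa_F$, where $\kappa_F$ refers to the LSRW on $F$. Theorem 1.1, Theorem 2.1 below, and the bound $t_{\rm cov}(F)=O(|E(F)|n)$ of [2] then give
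$$t_{\rm cov}(\mathcal P)=O\Big(\frac{M}{|E(F)|}\,t_{\rm cov}(F)\Big)=O(Mn).$$

### 1.3 Proof overview

**Upper bounds (Sections 3 and 4).** Static chaining arguments use independent excursions or an isomorphism theorem, and a dynamic graph provides neither. We use a one-step inequality instead (Lemma 3.1). It shows that a suitably weighted transition matrix is a contraction on $\ell^2(\pi)$. A product of contractions is a contraction, regardless of order, so we obtain a Gaussian tail for differences of square roots of local times. Chaining then bounds all local times from below. Steps that we choose not to count are contractions too, which is why they do no harm.

**Lower bounds (Section 5).** The graph sequence must be fixed before the walk is run. However, it can move polynomially many vertices around, each according to its own schedule. We show that a schedule avoiding a typical trajectory can be described with $O(1)$ bits per static cover time. By assigning every description of $c\log n$ bits to its own vertex, we keep some vertex unvisited for $\Omega(\log n)$ static cover times.

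### 1.4 Related work

**Static graphs.** Chaining for cover times goes back to Kahn, Kim, Lovász, and Vu [11] and to Barlow, Ding, Nachmias, and Peres [4]. Ding, Lee, and Peres [6] proved the characterization by Talagrand's functional [20]. Lehec [13] gave an elementary proof of the upper bound that needs no reversibility, and Lemma 3.4 follows the same chaining pattern. Ding and Anantharam [7] bounded non-reversible cover times by symmetrization. Hermon and Sousi [10] proved that $k$ stationary walkers cover in time $O(\lceil t_{\rm cov}/k\rceil)$. The static counterpart of Proposition 1.5 is due to Hermon [9]. Bounding exponential moments by operator norms is a classical method [8, 14].

**Dynamic graphs.** Denysyuk and Rodrigues [5] studied the $d_{\max}$-lazy walk when some family of graphs recurs frequently. Their cover time bound is in terms of hitting times and carries a factor $\log n$. Lemma 3.2 adapts the variance recursion of Sauerwald and Zanetti [18], in the hitting-time form of [19]. Lemma 3.3 extends the estimate in [19] for the probability of avoiding one vertex, and our use of the separation time also comes from [19]. Moving targets appear in Oliveira's meeting time lemma [16].

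## 2 Notations and definitions

Write $\langle f,g\rangle=\sum_v\pi(v)f(v)g(v)$ and $\|f\|^2=\langle f,f\rangle$. By Jensen's inequality, every transition matrix preserving $\pi$ is a contraction for this norm. The *density* of a distribution $\mu$ is $\mu/\pi$. Logarithms are natural unless a base is shown.

The Dirichlet form of $P$ is
$$\mathcal E_P(f)=\tfrac12\sum_{u,v}\pi(u)P(u,v)(f(u)-f(v))^2.$$
It is the same for $P$ and $(P+P^*)/2$. For irreducible $P$, the Dirichlet principle and the commute time identity [1, Chapter 3] give
$$\kappa_P(x,y)=\max_{f\text{ nonconstant}}\frac{(f(x)-f(y))^2}{\mathcal E_P(f)}.\tag{2}$$
Hence $\sqrt{\kappa_P}$ is a metric, and $\kappa_P(x,y)\ge1$ for $x\ne y$. If $P$ is reversible, then $\kappa_P\le2t_{\rm hit}(P)$.

A metric $d$ of diameter $D$ satisfies
$$D\le2\gamma_2(d),\qquad \gamma_2(d)=O(D\sqrt{\log n}).\tag{3}$$
The first bound comes from the term $j=0$. For the second, take $V_j=V$ as soon as this is allowed.

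**Theorem 2.1** (Ding, Lee, and Peres [6, Theorem 1.9]). *Every irreducible reversible $Q$ satisfies $\gamma_2(\sqrt{\kappa_Q})^2=O(t_{\rm cov}(Q))$.*

In [6], $\gamma_2$ is defined through partitions. Choosing a point in each cell shows that our quantity is no larger.

Let $P_{[a,b]}=P_a\cdots P_b$. The separation time $t_{\rm sep}$ is the least $t$ such that $P_{[s+1,s+t]}(u,v)\ge\pi(v)/2$ for all $s,u,v$. The uniform mixing time $t^{(\infty)}_{\rm mix}(\mathcal P,\epsilon)$ is the least $t$ such that $|P_{[s+1,s+t]}(u,v)/\pi(v)-1|\le\epsilon$ for all $s,u,v$.

## 3 Hitting and cover times

This section proves Theorem 1.1, Proposition 1.2, and Theorem 1.3(1).

Lemmas 3.2–3.5 use the following setting. The matrices $P_1,\dots,P_T$ preserve $\pi$. A nonempty set $I\subseteq\{1,\dots,T\}$ of *active* steps and a metric $d$ are given such that
$$P_t\text{ is admissible and }\kappa_{P_t}\le d^2\quad\text{for every }t\in I.$$
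Let $D$ be the diameter of $d$ and $\gamma=\gamma_2(d)$, so that $1\le D\le2\gamma$.

### 3.1 Key lemma

**Lemma 3.1.** *Let $P$ be admissible, let $f,g\ge0$, and put $h=\sqrt{(f^2+g^2)/2}$. Then*
$$\langle g,Pf\rangle\le\|h\|^2-\tfrac18\,\mathcal E_P(h).$$

*Proof.* Let $X\sim\pi$ and let $X'$ be obtained from $X$ by one step of $P$. Define $\beta,\beta'\ge0$ by
$$\beta^2=\mathbf E(g(X)-f(X'))^2,\qquad \beta'^2=\mathbf E(f(X)-g(X'))^2.$$
Since $X'\sim\pi$, we have $\langle g,Pf\rangle=\|h\|^2-\beta^2/2$.

Apply the triangle inequality in $\mathbb R^2$ to the vectors $(g(X),f(X))$ and $(f(X'),g(X'))$. This gives
$$2(h(X)-h(X'))^2\le(g(X)-f(X'))^2+(f(X)-g(X'))^2,$$
and hence $4\mathcal E_P(h)\le\beta^2+\beta'^2$.

If $P$ is reversible, then $\beta'=\beta$. If $P$ is lazy, then $\beta^2\ge\|f-g\|^2/2$, so
$$\beta'\le\beta+2\|f-g\|\le(1+2\sqrt2)\beta.$$
In both cases $\beta^2+\beta'^2\le16\beta^2$. Therefore $\beta^2/2\ge\mathcal E_P(h)/8$. ∎

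The first consequence is that the walk spreads out quickly, even when it is periodic.

**Lemma 3.2.** *For any initial distribution, the density $f_T$ of $X_T$ satisfies $\|f_T\|^2\le2+8D^2/|I|$.*

*Proof.* Let $f_t$ be the density of $X_t$ and $y_t=\|f_t\|^2$. Then $y_t=\langle f_{t-1},P_tf_t\rangle\le\sqrt{y_{t-1}y_t}$, so $y_t$ is non-increasing. We may assume $y_T>2$.

Let $t\in I$ and $h=\sqrt{(f_{t-1}^2+f_t^2)/2}$. Since densities have mean one,
$$\max h\ge\frac{\max f_{t-1}}{\sqrt2}\ge\frac{y_{t-1}}{\sqrt2},\qquad \min h\le\frac{\langle f_{t-1}+f_t,\mathbf 1\rangle}{\sqrt2}=\sqrt2 .$$
Lemma 3.1 and (2) now give
$$y_{t-1}-y_t\ge\frac{\mathcal E_{P_t}(h)}4\ge\frac{(y_{t-1}-2)^2}{8D^2}.$$
Thus $1/(y_t-2)$ increases by at least $1/(8D^2)$ at each active step, and it never decreases. ∎

### 3.2 Lower bound of local times

Consider $k$ independent walkers $X_t(1),\dots,X_t(k)$. Let $K$ be the product of the norms of their initial densities. Define the local times
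$$L_v=\frac1{2\pi(v)}\sum_{i=1}^k\sum_{t\in I}\big(\mathbf 1_{X_{t-1}(i)=v}+\mathbf 1_{X_t(i)=v}\big).$$
For a distribution $\nu$, put $L_\nu=\sum_v\nu(v)L_v$. Note that $L_\pi=W:=k|I|$ is deterministic.

**Lemma 3.3.** *Let $y\in V$ and $\delta>0$, and let $\nu$ be a distribution supported on $\{x:d(x,y)\le\delta\}$. For $r>s>0$,*
$$\Pr\big[L_\nu\ge r^2,\ L_y\le s^2\big]\le K\exp\Big(-\frac{(r-s)^2}{8\delta^2}\Big).$$

*Proof.* Put $\rho=8\delta^2$, $a=(r-s)/(\rho r)$, and $b=(r-s)/(\rho s)$. Then
$$1/a=1/b+\rho,\qquad ar^2-bs^2=(r-s)^2/\rho.$$
Let $\Phi(v)=(a\nu(v)-b\mathbf 1_{v=y})/\pi(v)$. For any function $h$, the Cauchy–Schwarz inequality gives
$$h(x)^2\le\Big(\frac1b+\rho\Big)\Big(b\,h(y)^2+\frac{(h(x)-h(y))^2}{\rho}\Big).$$
Multiply by $a$ and average over $x\sim\nu$. By (2), for every $t\in I$,
$$\langle h,\Phi h\rangle\le\frac1\rho\sum_x\nu(x)(h(x)-h(y))^2\le\tfrac18\,\mathcal E_{P_t}(h).\tag{4}$$

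Regard $\Phi$ as a diagonal matrix. Let $M_t=e^{\Phi/2}P_te^{\Phi/2}$ for $t\in I$, and $M_t=P_t$ otherwise. We claim that every $M_t$ is a contraction. Only $t\in I$ needs a proof. Since $M_t$ has nonnegative entries, it suffices to bound $\langle\psi,M_t\varphi\rangle$ for nonnegative unit vectors $\varphi,\psi$.

Apply Lemma 3.1 with $f=e^{\Phi/2}\varphi$ and $g=e^{\Phi/2}\psi$, and then use (4). This yields
$$\langle\psi,M_t\varphi\rangle\le\langle h,(1-\Phi)h\rangle\le\langle h,e^{-\Phi}h\rangle=\frac{\|\varphi\|^2+\|\psi\|^2}2=1,$$
which proves the claim.

For one walker with initial density $f_0$, it follows that
$$\mathbf E\exp\Big(\sum_{t\in I}\frac{\Phi(X_{t-1})+\Phi(X_t)}2\Big)=\langle f_0,M_1\cdots M_T\mathbf 1\rangle\le\|f_0\|.$$
By independence, $\mathbf E\exp(aL_\nu-bL_y)\le K$. Markov's inequality completes the proof. ∎

**Lemma 3.4.** *For $z\ge1$, with probability at least $1-Ke^{-z^2}$, every $v\in V$ satisfies*
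$$\sqrt{L_v}\ge\sqrt W-30z\gamma.$$

*Proof.* Choose sets $V_j$ attaining $\gamma$, with $V_j=V$ for large $j$. Let $p_j(v)$ be a point of $V_j$ nearest to $v$, and formally set $p_{-1}(v)=\pi$. Put $\delta_0(v)=D$ and $\delta_j(v)=d(p_{j-1}(v),p_j(v))$ for $j\ge1$. By the triangle inequality,
$$\sum_{j\ge0}2^{j/2}\delta_j(v)\le D+(1+\sqrt2)\gamma\le5\gamma.\tag{5}$$
Define thresholds by $r_{-1}(v)=\sqrt W$ and $r_j(v)=r_{j-1}(v)-6z\,2^{j/2}\delta_j(v)$. For $j\ge0$, consider the event
$$\mathcal B_j(v)=\Big\{\sqrt{L_{p_{j-1}(v)}}\ge r_{j-1}(v),\ \ \sqrt{L_{p_j(v)}}<r_j(v)\Big\}.$$
It is empty if $r_j(v)\le0$ or $\delta_j(v)=0$. Otherwise Lemma 3.3 bounds its probability by $K\exp(-\frac92z^22^j)$.

The event depends on $v$ only through $(p_0(v),\dots,p_j(v))$. This tuple takes at most $2^{2^{j+1}}\le\exp(\frac32 2^j)$ values. So the probability that some $\mathcal B_j(v)$ occurs is at most
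$$K\sum_{j\ge0}\exp(-3z^22^j)\le Ke^{-z^2}.$$
If none occurs, then $L_\pi=W$ and induction give $\sqrt{L_{p_j(v)}}\ge r_j(v)$ for all $j$ and $v$. Take $j$ large and use (5). ∎

### 3.3 Upper bound of hitting and cover times

**Lemma 3.5.** *Consider one walker with an arbitrary start.*

1. *If $|I|\ge30D^2$, any given vertex is visited by time $T$ with probability at least $1/2$.*
2. *If $|I|\ge4000\gamma^2$, all vertices are visited by time $T$ with probability at least $1/2$.*

*Proof.* After the first $\lceil4D^2\rceil\le5D^2$ active steps, the density has norm at most $2$ by Lemma 3.2. Apply Section 3.2 to the remaining steps, with $K\le2$.

In the first case, $W\ge25D^2$. Lemma 3.3 with $\nu=\pi$, $\delta=D$, $r=\sqrt W$, and $s\downarrow0$ gives $\Pr[L_y=0]\le2e^{-25/8}<1/2$.

In the second case, $W\ge3980\gamma^2>(60\gamma)^2$. By Lemma 3.4 with $z=2$, all local times are positive with probability at least $1-2e^{-4}$. ∎

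*Proof of Theorem 1.1.* We may assume that the stated bounds are finite. For part 1, make every step active and apply Lemma 3.5(1) to consecutive windows of $\lceil30D^2\rceil$ steps, where $D^2=\sup_{t,x,y}\kappa_{P_t}(x,y)$.

For part 2, choose a partition such that $\gamma_i=\gamma_2(d_{I_i})$ satisfies $\Gamma':=\sum_i\gamma_i^2\le2\Gamma(\mathcal P)$. Any window of $\lceil4000\Gamma'\rceil$ steps contains at least $4000\gamma_i^2$ steps of some class $I_i$. Declare those steps active. By Lemma 3.5(2), the walk covers $V$ during the window with probability at least $1/2$, whatever its position at the beginning. Hence $t_{\rm cov}(\mathcal P)\le2\lceil4000\Gamma'\rceil=O(\Gamma(\mathcal P))$.

Now take $k$ walkers, at any positions and any starting time. Their positions $t_{\rm sep}$ steps later can be generated by independent fair coins, with each walker who gets heads placed according to $\pi$. With probability at least $1/2$, at least $k/2$ walkers get heads. Condition on such an outcome and keep only these walkers.

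The next $\lceil8000\Gamma'/k\rceil$ steps include at least $8000\gamma_i^2/k$ steps of some class $I_i$. Lemma 3.4 applies with $K=1$, $W\ge4000\gamma_i^2$, and $z=2$. So each window of $t_{\rm sep}+\lceil8000\Gamma'/k\rceil$ steps covers $V$ with probability at least $(1-e^{-4})/2$. Since $t_{\rm sep}\ge1$, the bound follows. ∎

*Proof of Proposition 1.2.* Take $I=\{t:P_t=Q\}$ and $d=\sqrt{\kappa_Q}$. Combine Lemma 3.5(2) with Theorem 2.1. ∎

*Proof of Theorem 1.3(1).* Partition the steps according to the matrix used. Theorem 2.1 gives $\Gamma(\mathcal P)=O(\sum_it_{\rm cov}(Q_i))$. The partition with one class and (3) give $\Gamma(\mathcal P)=O(t_{\rm HIT}\log n)$. Apply Theorem 1.1 and note that $t_{\rm HIT}\le t_{\rm COV}$. ∎

## 4 Mixing time

*Proof of Proposition 1.5.* Write $r=t_{\rm REL}\ge1$. Apply Lemma 3.2 with $D^2\le2t_{\rm HIT}$. After $\lceil r\rceil$ steps from any start, the density $f$ satisfies
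$$\|f-\mathbf 1\|^2\le1+16t_{\rm HIT}/r.$$
By the spectral theorem, each further step multiplies $\|f-\mathbf 1\|$ by at most $e^{-1/r}$. Thus $\|f-\mathbf 1\|^2\le\epsilon$ after
$$s=\lceil r\rceil+\Big\lceil\frac r2\log\frac{1+16t_{\rm HIT}/r}\epsilon\Big\rceil$$
steps, for any order of the matrices.

Let $f$ be the density of $P_{[a+1,a+s]}(u,\cdot)$ and $g$ the density of $(P_{a+2s}\cdots P_{a+s+1})(v,\cdot)$. By reversibility,
$$\Big|\frac{P_{[a+1,a+2s]}(u,v)}{\pi(v)}-1\Big|=|\langle f-\mathbf 1,g-\mathbf 1\rangle|\le\epsilon .\qquad∎$$

## 5 Lower bound of cover time

In both constructions the walk starts from $\pi$. This suffices because $t_{\rm cov}$ is a maximum over starting vertices.

### 5.1 Sequences with few graphs

*Proof of Theorem 1.3(2).* Let
$$\alpha=\sum_{r\ge0}\exp\big(-r/\sqrt{r+1}\big)<\infty,\qquad \lambda=\lceil4\alpha\rceil.$$
A constant sequence handles bounded $n$, so let $n$ be large. Decreasing $m$ if necessary, we may assume $1\le m\le(\log_2n)/(4\lambda)$. It then suffices to obtain a ratio $\Omega(m)$.

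**The graphs.** Put $\Lambda=\lambda m$ and $J=\Lambda-m+1$, and let
$$S=\{s\in\mathbb Z_{\ge1}^m:s_1+\dots+s_m\le\Lambda\}.$$
Then $|S|=\binom\Lambda m\le n^{1/4}$. The elements of $S$ will be vertices. For $i\le m$ and $j\le J$, let
$$B_{i,j}=\{s\in S:s_i=j\},\qquad \ell_j=\lceil\sqrt n/\log(j+1)\rceil.$$
For each $i$, the sets $B_{i,j}$ are nonempty and partition $S$.

The graph $G_i$ consists of a clique $H$ and $J$ paths, called *tails*, attached to one vertex $o\in H$. Going outward from $o$, tail $j$ consists of:

- $\ell_j-1$ auxiliary vertices;
- the elements of $B_{i,j}$, in any order;
- one auxiliary leaf.

The auxiliary vertices and $H$ are the same for all $i$, and $|H|$ is chosen to make the total $n$. Since $|B_{i,j}|$ does not depend on $i$, the graphs are isomorphic and have the same degrees. For large $n$, tail $j$ has at most $2\ell_j$ vertices. The tails together have $O(\sqrt n\log n)$ vertices, so $|H|\ge n/2+1$. Put $R=n^{5/2}$.

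**Each static cover time is $O(R)$.** From any vertex, the expected time to reach $o$ is $O(n)$. Indeed, a vertex of $H\setminus\{o\}$ moves to $o$ with probability at least $1/(2n)$, and the tails have length $O(\sqrt n)$. By the commute time identity, the expected time from $o$ to leaf $j$ is $O(n^2\ell_j)$, and from $o$ to a given vertex of $H$ it is $O(n^2)$.

List the leaves as $z_1,\dots,z_J$, followed by the vertices of $H$. For an absolute constant $C$, the worst-case hitting time of $z_j$ is at most $CR/\log(j+1)$. Repeated use of Markov's inequality gives
$$\Pr[z_j\text{ is unvisited at time }t]\le e\,(j+1)^{-t/(4CR)}.$$
A walk that has visited all the $z_j$ has covered the graph. Summing over $j$ and integrating over $t\ge8CR$ shows that $t_{\rm COV}=O(R)$.

**The dynamic cover time is $\Omega(mR)$.** Let $N=\lfloor n^{3/2}/8\rfloor$ and $T_0=\lfloor Nn/32\rfloor=\Theta(R)$. For $i=1,\dots,m$, phase $i$ consists of $T_0$ steps on $G_i$. After the last phase we keep $G_m$.

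For the analysis, extend the trajectory in phase $i$ to an infinite walk on $G_i$. Its excursions from $o$ to $o$ are independent and identically distributed; a holding step at $o$ counts as an excursion. By gambler's ruin, an excursion reaches $B_{i,j}$ with probability
$$p_j=\frac1{2\deg(o)\,\ell_j}\le\frac{\log(j+1)}{n^{3/2}}.$$
These events are disjoint for different $j$, and $\sum_jp_j\le1/2$.

Let $s_i^*$ be the least $j$ such that none of the first $N$ excursions reaches $B_{i,j}$. If there is no such $j$, let $s_i^*=J+1$. Condition on which of these excursions reach each of $B_{i,1},\dots,B_{i,j-1}$. The remaining ones reach $B_{i,j}$ independently, each with probability at most $2p_j$. So $B_{i,j}$ is missed with conditional probability at least
$$(1-2p_j)^N\ge e^{-4p_jN}\ge(j+1)^{-1/2}.$$
Therefore $\Pr[s_i^*>r]\le\exp(-r/\sqrt{r+1})$ for all $r\ge0$, and $\mathbf Es_i^*\le\alpha$. By Markov's inequality, with probability at least $3/4$,
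$$s^*=(s_1^*,\dots,s_m^*)\in S.\tag{6}$$

Two further events hold with probability $1-o(1)$.

- *Every phase starts in $H$.* This follows from stationarity, since $m\,\pi(V\setminus H)=o(1)$.
- *Every phase ends no later than its $N$-th excursion.* An excursion begins by moving to $H\setminus\{o\}$ with probability at least $1/4$. It then avoids $o$ for $\lfloor n/2\rfloor$ steps with probability at least $1/2$. By the Chernoff bound, with probability $1-e^{-\Omega(N)}$, at least $N/16$ of the first $N$ excursions have length at least $n/2$. Their total length is then at least $T_0$.

On these two events, every visit to a tail in phase $i$ belongs to one of the first $N$ excursions of that phase. If (6) also holds, the vertex $s^*$ lies in $B_{i,s_i^*}$ for every $i$, so it is missed in every phase. Hence $t_{\rm cov}(\mathcal P)\ge(3/4-o(1))\,mT_0=\Omega(m\,t_{\rm COV})$. ∎

### 5.2 Relabeling lemma

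**Lemma 5.1.** *Let $Q$ preserve $\pi$, and let $(Y_t)$ be the stationary chain according to $Q$. Let $A=\{a_1,\dots,a_N\}$ and $B=\{b_1,\dots,b_N\}$ be disjoint sets with no transitions between them. Assume that $\pi(a_i)=\pi(b_i)$ for all $i$, and that $\pi(A\cup B)\log_3N\le1/4$. Suppose that, for some $\theta\ge1$ and all $1\le s\le\theta$,*
$$\Pr\big[Y_0,\dots,Y_s\text{ meets both }A\text{ and }B\big]\le C_0(s/\theta)^2.\tag{7}$$
*If $N$ is large in terms of $C_0$, there are permutations $\sigma_t$, each a product of some of the transpositions $(a_i\ b_i)$, such that the matrices*
$$P_t(u,v)=Q(\sigma_tu,\sigma_tv)$$
*preserve $\pi$ and satisfy $t_{\rm cov}(\mathcal P)=\Omega(\theta\log N)$. The implied constant depends only on $C_0$.*

*Proof.* We may round $\theta$ down to a power of two. Let
$$\Lambda=\lfloor\log_3N\rfloor-1,\qquad M=\lfloor\Lambda/(4+16C_0)\rfloor,\qquad T=M\theta.$$

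**Encoding a trajectory.** Divide the steps $1,\dots,T$ into $M$ blocks of length $\theta$. A block $\{t+1,\dots,t+s\}$ is *mixed* if $Y_t,\dots,Y_{t+s}$ meets both $A$ and $B$. A block of length one is never mixed.

Encode the $M$ blocks in order by the following recursive rule.

- For a mixed block, write $*$ and then encode its two halves.
- For any other block, write a letter $A$ or $B$ naming a set that $Y_t,\dots,Y_{t+s}$ avoids.

The resulting word has length at most $M$ plus twice the number of mixed dyadic blocks. By (7) and stationarity, its expected length is at most
$$M\Big(1+2\sum_{j\ge0}2^jC_04^{-j}\Big)=M(1+4C_0).$$
So its length is at most $\Lambda$ with probability at least $3/4$.

**The permutations.** Each word that this rule can produce determines a partition of the steps into blocks, with a letter $A$ or $B$ on each block. Fewer than $3^{\Lambda+1}\le N$ such words have length at most $\Lambda$. Assign a distinct index $i$ to each of them.

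Let $\sigma_t$ exchange $a_i$ and $b_i$ exactly when word $i$ puts the letter $B$ on step $t$. Pairs without a word are never exchanged, and $\sigma_t=\sigma_T$ for $t>T$. Thus $\sigma_t(a_i)$ belongs to the set named by word $i$ at step $t$. Each pair changes its status at most $\Lambda$ times. The $\sigma_t$ are deterministic involutions preserving $\pi$, so $\pi P_t=\pi$.

**The coupling.** Say that a *collision* occurs at time $1\le t<T$ if $\sigma_t(Y_t)\ne\sigma_{t+1}(Y_t)$. Since $Y_t\sim\pi$, the probability of any collision is at most $\Lambda\,\pi(A\cup B)\le1/4$.

Set $X_0=\sigma_1(Y_0)$, and set $X_t=\sigma_t(Y_t)$ up to and including the first collision. After that, let $X$ evolve independently according to $\mathcal P$. If no collision has occurred before time $t$, then $Y_{t-1}=\sigma_t(X_{t-1})$, so step $t$ of $X$ follows $P_t$. Hence $X$ is a walk according to $\mathcal P$ started from $\pi$.

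With probability at least $1/2$, there is no collision and the word of $Y$ has an index $i$. On this event, $X_t=a_i$ for some $1\le t\le T$ would imply $Y_t=\sigma_t(a_i)$. But this vertex lies in a set that $Y$ avoids on the block containing step $t$. Likewise $X_0\ne a_i$. So $a_i$ is unvisited at time $T$, and $t_{\rm cov}(\mathcal P)\ge T/2$. ∎

### 5.3 Cycles and lollipops

*Proof of Theorem 1.4.* We apply Lemma 5.1 with $N=\lfloor\sqrt n\rfloor$. In each case $\pi(A\cup B)=O(n^{-1/2})$, and $a_i$ and $b_i$ have the same degree. The matrices $P_t$ are therefore walks on relabeled copies of one graph, with fixed degrees. It remains to check (7).

**Part 1.** Let $Q$ be the LSRW on the $n$-cycle, and let $A,B$ be arcs of $N$ vertices at distance at least $n/3$. Let $Z_t\in\mathbb Z$ be the displacement of the walk. Meeting both arcs within $s$ steps requires $\max_{t\le s}|Z_t|\ge n/6$. Since $\mathbf EZ_s^4\le3s^2$, Doob's inequality bounds the probability by $3\cdot6^4s^2/n^4$. This is (7) with $\theta=n^2$.

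**Part 2.** Take a clique $H$ on $n-2\lfloor n/4\rfloor$ vertices, and attach two paths of $\lfloor n/4\rfloor$ vertices to one vertex $o\in H$. Let $A$ and $B$ consist of the last $N$ vertices of the two paths, paired symmetrically. Let $Q$ be either the LSRW or the $d_{\max}$-lazy walk. In both cases:

- every edge has conductance $\pi(u)Q(u,v)=\Theta(n^{-2})$;
- $\pi(H)\ge1/2$;
- $Q(u,o)\ge1/(2n)$ for $u\in H\setminus\{o\}$.

Put
$$\phi=\pi(o)\,{\Pr}_o[\text{the walk reaches }A\text{ before returning to }o].$$
This is the effective conductance between $o$ and $A$, so $\phi=O(n^{-3})$. Let $q_s$ be the probability that the walk from $o$ reaches $A$ within $s$ steps. By symmetry, both quantities are the same for $B$.

Consider the event that $Y_0\in H$ and $Y$ reaches $A$ within $s+n$ steps. Summing over the last visit to $o$ before reaching $A$ bounds its probability by $(s+n)\phi$. On the other hand, a walk started in $H$ reaches $o$ within $n$ steps with probability at least $1-e^{-1/2}>1/3$. So the event has probability at least $q_s/6$, and
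$$q_s\le6(s+n)\phi.$$

Now suppose that $Y_0,\dots,Y_s$ visits $A$ and later $B$. Then there is a time $t<s$ with $Y_t=o$ such that the past has visited $A$ and the future reaches $B$ before returning to $o$. Given $Y_t=o$, the past and the future are independent, and by reversibility the reversed past is a walk according to $Q$. This order of visits therefore has probability at most $s\,\phi\,q_s$.

Adding the opposite order, the probability in (7) is at most $12s(s+n)\phi^2$. It is zero for $s<n/4$, because $A$ and $B$ are at distance at least $n/4$. Hence (7) holds with $\theta=n^3$ and an absolute constant $C_0$. ∎

## 6 Conclusion

With a fixed stationary distribution, changing a reversible walk over time can increase the cover time over the worst static one by a factor $\Theta(\min\{m,\log n\})$, and by no more. The chaining upper bound does hold on dynamic graphs, and it tolerates arbitrary intermediate steps that preserve $\pi$.

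Two refinements remain open. First, we did not optimize constants. When $t_{\rm hit}(Q)=o(t_{\rm cov}(Q))$, can $C$ in Proposition 1.2 be taken to be $1+o(1)$? Second, $\Gamma(\mathcal P)$ cannot be a lower bound for every sequence, since the walk may finish before the slow matrices appear. We do not know whether $t_{\rm cov}(\mathcal P)=\Theta(\Gamma(\mathcal P))$ when the matrices are lazy and reversible and their Dirichlet forms are within constant factors of one another.

## References

1. D. Aldous and J. A. Fill. *Reversible Markov Chains and Random Walks on Graphs.* Unfinished monograph, 2002.
2. R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lovász, and C. Rackoff. Random walks, universal traversal sequences, and the complexity of maze problems. *FOCS*, 1979.
3. C. Avin, M. Koucký, and Z. Lotker. Cover time and mixing time of random walks on dynamic graphs. *Random Structures & Algorithms* 52, 2018.
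4. M. T. Barlow, J. Ding, A. Nachmias, and Y. Peres. The evolution of the cover time. *Combin. Probab. Comput.* 20, 2011.
5. O. Denysyuk and L. Rodrigues. Random walks on evolving graphs with recurring topologies. *DISC*, 2014.
6. J. Ding, J. R. Lee, and Y. Peres. Cover times, blanket times, and majorizing measures. *Ann. of Math.* 175, 2012. arXiv:1004.4371.
7. Q. Ding and V. Anantharam. The density formula approach for non-reversible isomorphism theorems, with applications. arXiv:2503.12859.
8. D. Gillman. A Chernoff bound for random walks on expander graphs. *SIAM J. Comput.* 27, 1998.
9. J. Hermon. Some inequalities for reversible Markov chains and branching random walks via spectral optimization. arXiv:1908.08525.
10. J. Hermon and P. Sousi. Covering a graph with independent walks. arXiv:2104.00665.
11. J. Kahn, J. H. Kim, L. Lovász, and V. H. Vu. The cover time, the blanket time, and the Matthews bound. *FOCS*, 2000.
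12. J. Kahn, N. Linial, N. Nisan, and M. Saks. On the cover time of random walks on graphs. *J. Theoret. Probab.* 2, 1989.
13. J. Lehec. Cover times and generic chaining. arXiv:1207.1024.
14. P. Lezaud. Chernoff-type bound for finite Markov chains. *Ann. Appl. Probab.* 8, 1998.
15. P. Matthews. Covering problems for Markov chains. *Ann. Probab.* 16, 1988.
16. R. I. Oliveira. On the coalescence time of reversible random walks. *Trans. Amer. Math. Soc.* 364, 2012.
17. L. Saloff-Coste and J. Zúñiga. Convergence of some time inhomogeneous Markov chains via spectral techniques. *Stochastic Process. Appl.* 117, 2007.
18. T. Sauerwald and L. Zanetti. Random walks on dynamic graphs: Mixing times, hitting times, and return probabilities. *ICALP*, 2019.
19. N. Shimizu and T. Shiraga. Reversible random walks on dynamic graphs. *Random Structures & Algorithms*, 2023. arXiv:2102.08002.
20. M. Talagrand. *The Generic Chaining.* Springer, 2005.
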